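\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathbb O}
\newcommand{\bO}{\mathbf O}
\newcommand{\bF}{\mathbf F}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fP}{\mathfrak P}
\newcommand{\sL}{\mathsf L}
\newcommand{\sP}{\mathsf P}
\newcommand{\se}{\mathsf e}
\newcommand{\Gv}{\check G}
\newcommand{\locc}{\mathsf{loc.c}}
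\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sph}{Sph}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\id}{id}

\title{A direct proof of the untwisted Gaiotto equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Travkin and Yang identified the locally compact $(\GL_M(\bO)\ltimes U_{M,N}(\bF),\chi_{M,N})$-equivariant D-modules on $\Gr_N$ with complexes of representations of the degenerate supergroup $\underline{\GL}(M|N)$. We give a short proof, for all $M<N$ at once, which does not use the mirabolic Satake equivalence. Fourier inversion on finite-dimensional vector spaces bounds the Ext algebra of the basic object from above. Two morphisms attached to a hyperplane in $\PP^{N-1}$ then force this algebra to be polynomial and formal.
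\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notations}
Let $\bO=\CC[\![t]\!]$, let $\bF$ be its fraction field, and let $\Gr_n=\GL_n(\bF)/\GL_n(\bO)$ be the ind-scheme of lattices in $\bF^n$. For $m\le n$ we place $\GL_m$ in the upper left corner of $\GL_n$, and we extend elements of $\ZZ^m$ by zeros. We write $D(Y)$ for the DG category of D-modules on $Y$ and $D^K(Y)$ for its $K$-equivariant version. An equivariant object is \emph{locally compact} if it becomes compact once the equivariance is forgotten.

A weight $\lambda\in\ZZ^n$ is dominant if $\lambda_1\ge\dots\ge\lambda_n$. It then labels an orbit $\Gr_n^\lambda\ni t^\lambda\bO^n$ and an irreducible representation $V^\lambda$ of $\GL_n$, of degree $|\lambda|=\sum\lambda_i$. Multiplicities are written $[V:V^\lambda]$.

\subsection{Reminder on derived Satake equivalence}
Let $\Sph_n\subset D^{\GL_n(\bO)}(\Gr_n)$ be the monoidal category of locally compact objects, and put $R_n=\Sym(\mathfrak{gl}_n[-2])$. The only deep result that we quote is the following one, see \cite[Theorem 5]{BF} and \cite[\S12]{AG}. A different proof is given in \cite{CR}.

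\begin{thm}\label{satake}
There is an equivalence of monoidal DG categories
\[
\bigl(D^{\GL_n}_\perf(R_n),\otimes_{R_n}\bigr)\simeq(\Sph_n,\star),\qquad V\otimes R_n\mapsto \IC_V,
\]
where $\IC_\lambda:=\IC_{V^\lambda}$ is the intersection cohomology D-module of $\overline{\Gr}{}^\lambda_n$.
\end{thm}

In particular, every object of $\Sph_n$ is dualizable.

\subsection{Untwisted Gaiotto conjecture}
Fix $0\le M<N$. For $m<n$, let $U_{m,n}\subset\GL_n$ be the unipotent radical of the standard parabolic of type $(m+1,1,\dots,1)$. Thus $U_n:=U_{0,n}$ consists of all upper unitriangular matrices. The character
\[
\chi_{M,N}(u)=\Res_{t=0}\sum_{i=M+1}^{N-1}u_{i,i+1}
\]
of $U_{M,N}(\bF)$ is invariant under conjugation by $\GL_M(\bF)$. We abbreviate
\[
K=\GL_M(\bO),\qquad U=U_{M,N},\qquad \chi=\chi_{M,N},\qquad \cD=D^{U(\bF),\chi}(\Gr_N),\qquad \cC=\cD^K .
\]
The \emph{Gaiotto category} $\cC^{\locc}\subset\cC$ consists of the objects that are compact in $\cD$.

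On the dual side, put $V_1=\CC^M$, $V_2=\CC^N$, $\Gv=\GL(V_1)\times\GL(V_2)$ and
\[
\fB=\fB^{2,0}_{M|N}=\Sym(\Hom(V_1,V_2)[-2])\otimes\Sym(\Hom(V_2,V_1)),
\]
with zero differential. We prove the main theorem of \cite{TY} (Theorem 1.4.1 there).

\begin{thm}\label{main}
For all $0\le M<N$ there is an equivalence of DG categories
\[
\bigl(D^{U_{M,N}(\bF),\chi_{M,N}}(\Gr_N)\bigr)^{\GL_M(\bO),\locc}\simeq D_\perf^{\GL_M\times\GL_N}(\fB^{2,0}_{M|N}).
\]
Equivalently, the Gaiotto category is the bounded derived category of finite-dimensional representations of $\underline{\GL}(M|N)$.
\end{thm}

Our equivalence takes the Hecke action of $\Rep(\Gv)$, normalized as in \S\ref{action}, to the action by tensor product.

\subsection{Earlier work}
The statement is the untwisted case of a conjecture of Gaiotto, and an instance of the local conjecture of \cite{BZSV}. For $M=0$ it is the geometric Casselman--Shalika theorem \cite{FGV,NP}. Braverman, Finkelberg, Ginzburg and Travkin \cite{BFGT} proved the mirabolic Satake equivalence, which is the analogue for $M=N$, using the purity results of \cite{FGT}. They deduced the case $M=N-1$ from it.

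Travkin and Yang \cite{TY} obtained the general case from these two theorems by descending induction on $M$. On each side, they write the category for $(M-1|N)$ as a relative tensor product over the mirabolic Satake category. This requires colimit presentations of renormalized categories and a comparison of monoidal actions. The later papers \cite{TY2,TY3} study the quantum deformation, and \cite{Fu,Di} study the opposite direction of the duality.

The proof below uses no result of \cite{BFGT,FGT,TY}. It needs no purity, decomposition theorem or fusion, and the cases $M=0$ and $M=N-1$ are reproved along with the others. We do not discuss the further results of \cite{TY}: the mirabolic actions, nilpotent supports, and the symmetric model.

\subsection{Strategy of the proof}
Let $E\in\cC$ be the basic object, attached to the orbit of the standard lattice, and let $\cA$ be its de-equivariantized endomorphism algebra. There are three steps.

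First, the Hecke translates of $E$ generate $\cC^\locc$ (Proposition \ref{generation}). This is linear algebra with lattices. It remains to show that $\cA\simeq\fB$.

Second, no representation of $\Gv$ occurs in $H^i(\cA)$ more often than in $\fB^i$ (Proposition \ref{bound}). This follows from Fourier inversion and the formulas of Pieri and Cauchy.

Third, a hyperplane in $\PP^{N-1}$ gives two matrices $a,b$ over $H^\bullet(\cA)$ whose products $ab$ and $ba$ are Chern classes (Lemma \ref{ab}). By Theorem \ref{satake}, these products have central entries. Together with the inequality of the second step, this implies by pure algebra that $H^\bullet(\cA)$ is commutative, that it equals $\fB$, and that $\cA$ is formal (Proposition \ref{criterion}).

Several ideas are borrowed. The plan of computing $\cA$ comes from \cite{BFGT}, where a central element is also inverted in order to prove commutativity. Fourier transform along one column at a time goes back to the theory of derivatives \cite{BZ}. It is applied to categories in \cite{Ber} and \cite[\S3.11]{TY}, whereas we apply it to a single cohomology group. The second step as a whole is a geometric form of the unramified Rankin--Selberg computation \cite{JPSS}; compare the unfolding of \cite[\S9.5]{SV}. Lemma \ref{orbits} is a variant of the classification of mirabolic orbits \cite{AH,Tr,FGT}. That formality can be tested generically is a theme of Kaledin and Lunts \cite{Lu}.

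\section{Coherent side}

\subsection{Degenerate supergroup}\label{super}
A representation of $\underline{\GL}(M|N)$ is a $\Gv$-equivariant module over the exterior algebra of $\Hom(V_1,V_2)\oplus\Hom(V_2,V_1)$. We let $-1\in\GL(V_1)$ define the parity. Koszul duality identifies the bounded derived category of finite-dimensional representations with equivariant perfect modules over the symmetric algebra whose generators all have degree $1$. Regrading by the center of $\GL(V_1)$ turns this algebra into $\fB$. This standard dictionary (see \cite[\S2.2]{TY}) is the reason why the two forms of Theorem \ref{main} agree. We work with $\fB$ from now on.

\subsection{Symmetric algebra realization}
The algebra $\fB$ is the polynomial ring on the entries of two generic matrices
\[
\mathbf a\in\Hom(V_1,V_2)\otimes\fB^0,\qquad \mathbf b\in\Hom(V_2,V_1)\otimes\fB^2 .
\]
Let $\sP_M$ be the set of partitions with at most $M$ parts. Write $V_1^\lambda$ and $V_2^\lambda$ for the irreducible representations of the two factors of $\Gv$. The Cauchy formula gives
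\[
\fB=\bigoplus_{\lambda,\sigma\in\sP_M}\bigl((V_1^\lambda)^*\otimes V_2^\lambda\bigr)\otimes\bigl(V_1^\sigma\otimes(V_2^\sigma)^*\bigr)[-2|\lambda|].
\]
So, for irreducible representations $V$ of $\GL(V_1)$ and $W$ of $\GL(V_2)$,
\begin{equation}\label{cauchy}
[\fB^i:V\otimes W]=\sum_{\lambda,\sigma\in\sP_M,\ 2|\lambda|=i}[V\otimes V_1^\lambda:V_1^\sigma]\,[W\otimes V_2^\sigma:V_2^\lambda]<\infty .
\end{equation}

Put $R=R_M\otimes R_N$. The rest of this section proves the following criterion.

\begin{prop}\label{criterion}
Let $\cA$ be an associative algebra in the monoidal DG category of $\Gv$-equivariant $R$-modules, and let $A=H^\bullet(\cA)\ne0$. Assume the following.
\begin{enumerate}
\item[(i)] $[A^i:Q]\le[\fB^i:Q]$ for every $i\in\ZZ$ and every irreducible $Q\in\Rep(\Gv)$.
\item[(ii)] There are $\Gv$-invariant matrices $a\in\Hom(V_1,V_2)\otimes A^0$ and $b\in\Hom(V_2,V_1)\otimes A^2$ such that the entries of $ab$ and $ba$ lie in the image of $R$. In particular, these entries are central in $A$.
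\item[(iii)] The $M$ non-leading coefficients of the characteristic polynomial of $ba$ are algebraically independent in $A$.
\end{enumerate}
Then $\cA\simeq\fB$ as $\Gv$-equivariant associative DG algebras.
\end{prop}

\subsection{The cohomology algebra}

\begin{lem}\label{cohomology}
Under these assumptions, $\mathbf a\mapsto a$, $\mathbf b\mapsto b$ defines an isomorphism $\fB\simeq A$.
\end{lem}

\begin{proof}
The commutators of the entries of $a$ span a subrepresentation of $A^0$ which is a quotient of
\[
\Lambda^2(V_1\otimes V_2^*)=(\Sym^2V_1\otimes\Lambda^2V_2^*)\oplus(\Lambda^2V_1\otimes\Sym^2V_2^*).
\]
Neither summand occurs in $\fB^0=\bigoplus_\sigma V_1^\sigma\otimes(V_2^\sigma)^*$. By (i), the entries of $a$ commute.

Invert the central invariant element $\det(ba)$ and call the resulting algebra $A'$. The matrix $ba$ is invertible over $A'$. Suppose that $x\in A'$ commutes with the entries of $a$. Then $a[x,b]=[x,ab]=0$, and multiplying on the left by $(ba)^{-1}b$ gives $[x,b]=0$. Apply this first to the entries of $a$, and then to the entries of $b$. We find that all these entries commute in $A'$. So we obtain an equivariant graded homomorphism $\varphi\colon\fB\to A'$.

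We claim that $\varphi$ is injective. Let $c\colon\Spec\fB\to\mathbb A^M$ be the characteristic polynomial of $\mathbf{ba}$. The fiber of $c$ over a polynomial with distinct nonzero roots is a single $\Gv$-orbit. Indeed, on this fiber $V_2=\operatorname{im}\mathbf a\oplus\ker\mathbf b$, and $\mathbf{ba}$ lies in a fixed conjugacy class. Hence a proper closed invariant subset of $\Spec\fB$ cannot have dense image under $c$. By the Nullstellensatz, every nonzero invariant ideal of $\fB$ contains a nonzero polynomial in the components of $c$. By (iii), no such polynomial is killed in $A$ by a power of $\det(ba)$. Thus $\ker\varphi=0$.

Finally, $\varphi$ takes values in the image $\bar A$ of $A\to A'$. Therefore
\[
[\fB^i:Q]\le[\bar A^i:Q]\le[A^i:Q]\le[\fB^i:Q]<\infty ,
\]
and both maps $\fB\to\bar A\leftarrow A$ are isomorphisms.
\end{proof}

\subsection{Formality}

\begin{proof}[Proof of Proposition \ref{criterion}]
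Identify $A$ with $\fB$. As $A$ vanishes in negative degrees, truncation gives a morphism of algebras $\fB^0\simeq\tau^{\le0}\cA\to\cA$. As $\cA$ is an $R$-algebra, this extends to a morphism of associative DG algebras
\[
\fP:=R\otimes\fB^0\longrightarrow\cA .
\]
The algebra $\fP$ is commutative and evenly graded, with zero differential. Its image in $\fB$ contains the entries of $\mathbf a$ and $\mathbf{ab}$. The top $M\times M$ minor of $\mathbf a$ is nonzero, so this image generates the fraction field of $\fB$.

Since $\Gv$ is reductive, $\cA$ has an equivariant, strictly unital, minimal $A_\infty$-model $(\fB,m_2,m_3,\dots)$, where $m_2$ is the usual product; see \cite{Ke}. The morphism above gives an $A_\infty$-morphism $(f_1,f_2,\dots)$ from $\fP$ to this model. For degree reasons, $m_n=0$ for odd $n$ and $f_i=0$ for even $i$.

Let $n\ge4$ be even, and suppose that $m_k=0$ for $2<k<n$. Then $m_n$ is a Hochschild cocycle of $\fB$. Let $\Alt(m_n)$ be its antisymmetrization. By the Hochschild--Kostant--Rosenberg theorem \cite{HKR}, $\Alt(m_n)$ is a derivation in each argument, and $m_n$ is a coboundary if $\Alt(m_n)=0$. The bounding cochain can be taken normalized, homogeneous and equivariant. Indeed, the theorem compares the normalized bar resolution with the Koszul resolution, and both are projective resolutions in the category of graded equivariant bimodules.

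For $p_1,\dots,p_n\in\fP$, the $n$-th equation of an $A_\infty$-morphism reads
\begin{multline*}
m_n(f_1p_1,\dots,f_1p_n)=\sum_k\pm f_{n-1}(p_1,\dots,p_kp_{k+1},\dots,p_n)\\
+\sum_{\substack{i+j=n\\ i,j\text{ odd}}}\pm f_i(p_1,\dots,p_i)\,f_j(p_{i+1},\dots,p_n),
\end{multline*}
where the terms $(i,j)$ and $(j,i)$ have the same sign. Antisymmetrize in the $p$'s. The first sum disappears because $\fP$ is commutative. The second disappears because $\fB$ is commutative and exchanging two blocks of odd length is an odd permutation. Thus $\Alt(m_n)$ vanishes when all its arguments lie in the image of $\fP$. A derivation of $\fB$ which vanishes on that image vanishes on the fraction field. Applying this to one argument at a time, we get $\Alt(m_n)=0$.

So $m_n$ is the coboundary of an equivariant $(n-1)$-cochain $g$. Transport the $A_\infty$-structure along the isomorphism with components $\id$ and $\pm g$. This kills $m_n$ and does not change the lower products. Now repeat with $n+2$. The $n$-th modification differs from the identity only in arities $\ge n-1$, so the infinite composition is defined. It is an equivariant $A_\infty$-isomorphism from the minimal model to $(\fB,m_2)$.
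\end{proof}

\section{D-module side}

\subsection{Conventions}
Restrictions, fibers and tensor products of D-modules are taken in the $!$-sense, and direct images in the $*$-sense. We write $H(Y,\cF)$ for the de Rham cohomology complex of the restriction of $\cF$ to $Y$, and $H_K(Y,\cF)$ for the equivariant version. For instance, $H(\mathbb A^d,\omega)=\CC[2d]$, where $\omega$ is the dualizing complex. For a function $f$, we let $e^f$ be the pullback of the exponential D-module, normalized so that $e^0=\omega$.

A complex is called finite-dimensional if its total cohomology is. We write $C\preceq C'$ if $\dim H^i(C)\le\dim H^i(C')$ for all $i$. A complex with a finite filtration is $\preceq$ the sum of the subquotients.

We use the basic formalism of equivariant categories as in \cite{Ber}. The category $\cD$ is a full subcategory of $D(\Gr_N)$, closed under colimits, and $\cC$ is a full subcategory of $D^K(\Gr_N)$. Restriction to invariant locally closed subsets and direct image from them preserve equivariance. Left convolution with $\Sph_M$ and right convolution with $\Sph_N$ act on $D^K(\Gr_N)$ and preserve $\cC$.

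For $\nu\in\ZZ^n$ put $S^\nu=U_n(\bF)t^\nu\bO^n\subset\Gr_n$. Recall from \cite[\S3]{MV} that $S^\nu$ can meet $\overline{\Gr}{}^\lambda_n$ only if $w_0\lambda\le\nu\le\lambda$. For $\nu=w_0\lambda$ the intersection is the point $t^\nu\bO^n$. For $\nu=\lambda$ it is the dense subset $U_n(\bO)t^\lambda\bO^n$.

\subsection{Relevant orbits}
By an \emph{orbit} we mean an orbit of $K\ltimes U(\bF)$ on $\Gr_N$. Let $\sL=\GL_{M+1}\times\mathbb G_m^{N-M-1}$. By the Iwasawa decomposition, every $U(\bF)$-orbit meets $\Gr_\sL\subset\Gr_N$ in exactly one point. So an orbit $\OO$ is locally closed, and is fibered in $U(\bF)$-orbits over the $K$-orbit $\OO\cap\Gr_\sL$.

Call $\OO$ \emph{relevant} if $\chi$ vanishes on the stabilizers in $U(\bF)$ of its points. The group $U(\bF)$ is a union of pro-unipotent subgroups normalized by $K$, and their orbits are affine spaces. Hence $D^{U(\bF),\chi}(\OO)=0$ if $\OO$ is irrelevant, while for relevant $\OO$ restriction is an equivalence
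\begin{equation}\label{oneorbit}
D^{U(\bF),\chi}(\OO)\simeq D(\OO\cap\Gr_\sL).
\end{equation}
The stabilizer in $K$ of a lattice $x$ is open in the affine space $\{h\in\Mat_M(\bO):\operatorname{diag}(h,1_{N-M})x\subset x\}$, so it is connected. Therefore a relevant orbit carries a unique equivariant object with fiber $\CC$. Every equivariant object on $\OO$ with finite-dimensional fibers is a finite extension of its shifts. We denote its direct image to $\Gr_N$ by $\nabla_\OO\in\cC$.

Let $\se_i$ be the basis vectors and $\se_{ij}$ the matrix units. For $v\in\bF^M$ put $\eta(v)=1+\sum_{i\le M}v_i\se_{i,M+1}$, and let $\eta=\eta(1,\dots,1)$. For $\lambda\in\ZZ^M$ and $\mu\in\ZZ^N$, let $\OO_{\lambda,\mu}$ be the orbit of
\[
x_{\lambda,\mu}=t^\lambda\eta\,t^\mu\bO^N\in\Gr_\sL .
\]
This lattice has the basis
\begin{equation}\label{basis}
t^{\lambda_i+\mu_i}\se_i\quad(i\ne M+1),\qquad t^{\mu_{M+1}}\Bigl(\se_{M+1}+\sum_{i\le M}t^{\lambda_i}\se_i\Bigr).
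\end{equation}
For $n\ge0$, let $Z_n$ be the set of lattices $x$ such that $x\supset t^n\bO^{M+1}$, the last coordinate of every vector of $x$ lies in $t^{-n}\bO$, and $|\deg x|\le n$. The sets $Z_n$ are closed and invariant, and they exhaust $\Gr_N$.

\begin{lem}\label{orbits}
\textup{a)} Every orbit is of the form $\OO_{\lambda,\mu}$ with $\lambda$ dominant and $\mu_1\ge\dots\ge\mu_{M+1}$. Such an orbit is relevant if and only if $\mu$ is dominant.

\textup{b)} A subscheme of finite type meets finitely many orbits.

\textup{c)} Each $Z_n$ contains finitely many relevant orbits, and $Z_0$ contains only $\OO_{0,0}$.
\end{lem}

\begin{proof}
a) By the Iwasawa decomposition for $\sL$ and the Cartan decomposition for $\GL_M$, every orbit contains a point $\eta(v)t^\kappa\bO^N$ with $\kappa_1\ge\dots\ge\kappa_M$. This point depends only on the class of $v$ modulo $t^\alpha\bO^M$, where $\alpha_i=\kappa_i-\kappa_{M+1}$. Let $\cE\subset\Mat_M(\bO)$ be the ring of matrices preserving $t^\alpha\bO^M$. Replacing $v$ by $hv$ with $h\in\cE^\times=\cE\cap K$ does not change the orbit.

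The lattice $\cE v+t^\alpha\bO^M$ is stable under diagonal matrices, so it equals $t^\lambda\bO^M$ with $\lambda_i\le\alpha_i$. For $i<j$ it is also stable under $\se_{ji}$ and $t^{\alpha_i-\alpha_j}\se_{ij}$, so both $\lambda$ and $\alpha-\lambda$ are dominant. Each of the vectors $v$ and $v'=(t^{\lambda_i})_i$ generates the finite-dimensional $\cE$-module $t^\lambda\bO^M/t^\alpha\bO^M$. Their $\cE^\times$-orbits in this module are therefore dense and open, hence equal. It remains to note that $\eta(v')t^\kappa\bO^N=x_{\lambda,\mu}$ for $\mu=\kappa-\lambda$, and that $\mu_1\ge\dots\ge\mu_{M+1}$.

The stabilizer of this point in $U(\bF)$ is $gU(\bO)g^{-1}$ with $g=t^\lambda\eta t^\mu$, and
\[
\chi(gug^{-1})=\Res\sum_{i>M}t^{\mu_i-\mu_{i+1}}u_{i,i+1}.
\]
This vanishes on $U(\bO)$ exactly when $\mu_{M+1}\ge\dots\ge\mu_N$.

b) The set of lattices between $t^n\bO^N$ and $t^{-n}\bO^N$ is stable under $K$ and under the projection to $\Gr_\sL$. By \eqref{basis}, it contains finitely many of the points $x_{\lambda,\mu}$ listed in a).

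c) Let $\lambda,\mu$ be dominant and $x_{\lambda,\mu}\in Z_n$. Expanding $t^n\se_1$ and $t^n\se_{M+1}$ in the basis \eqref{basis} gives $\lambda_1+\mu_1\le n$ and $\mu_1\le n$. The other two conditions give $\mu_N\ge-n$ and $-n\le|\lambda|+|\mu|\le n$. There are finitely many such pairs, and for $n=0$ there is only $(0,0)$.
\end{proof}

By b), the support of an object of $\cC$ is detected by its restrictions to orbits.

\subsection{Generators of Gaiotto category}
For $m\le M$ put $X_m=U_{m,N}(\bF)\bO^N\subset\Gr_N$. Thus $X_M=\OO_{0,0}$ and $X_0=S^0$. The \emph{basic object} $E=\nabla_{\OO_{0,0}}$ is the direct image of $e^\chi$ from $X_M$. Let $\delta$ be the delta D-module at $\bO^N$. There is a natural map $\delta\to E$.

\begin{lem}\label{corep}
For $\cS\in\Sph_M$, $\cT\in\Sph_N$ and $\cF\in\cC$, this map induces an isomorphism
\[
\Hom_\cC(\cS\star E\star\cT,\cF)\simeq\Hom_{D^K(\Gr_N)}(\cS\star\cT,\cF).
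\]
The object $\cS\star E\star\cT$ is locally compact.
\end{lem}

\begin{proof}
Since $\cS$ and $\cT$ are dualizable, we can move them to the second argument. So we may assume that both are unit objects. By Lemma \ref{orbits} c), the boundary of $X_M$ consists of irrelevant orbits. Hence the restriction of $\cF$ to $\overline{X}_M$ is a direct image from $X_M$, and
\[
\Hom(E,\cF)=\Hom(E|_{X_M},\cF|_{X_M}).
\]
By \eqref{oneorbit}, this is $\Hom(\delta,\cF)$.

The right adjoint of the forgetful functor $D^K(\Gr_N)\to D(\Gr_N)$ takes $\cD$ to $\cC$. Applying the first claim to objects in its image gives
\[
\Hom_\cD(\cS\star E\star\cT,-)\simeq\Hom_{D(\Gr_N)}(\cS\star\cT,-)
\]
on $\cD$. The right-hand side commutes with colimits.
\end{proof}

For dominant $\lambda\in\ZZ^M$ and $\mu\in\ZZ^N$, put $E_{\lambda,\mu}=\IC_\lambda\star E\star\IC_\mu$.

\begin{lem}\label{triangular}
The object $E_{\lambda,\mu}$ is supported on $\overline{\OO}_{\lambda,\mu}$. Its fibers are finite-dimensional, and its fiber at $x_{\lambda,\mu}$ is one-dimensional.
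\end{lem}

\begin{proof}
The set $Kt^\lambda U_N(\bO)t^\mu\bO^N$ is dense in the support of $\IC_\lambda\star\IC_\mu$. A generic element of $U_N(\bO)$ has the form $uu's\eta s^{-1}$, with $u\in U(\bO)$, $u'\in U_M(\bO)$ and $s\in K$ diagonal. Since $\lambda$ is dominant,
\[
t^\lambda uu's\eta s^{-1}t^\mu\bO^N=(t^\lambda ut^{-\lambda})(t^\lambda u't^{-\lambda})\,s\,x_{\lambda,\mu}\in\OO_{\lambda,\mu}.
\]
So $\IC_\lambda\star\IC_\mu$ is supported on $\overline\OO_{\lambda,\mu}$. By Lemma \ref{corep}, $E_{\lambda,\mu}$ has no nonzero maps to equivariant direct images from the complement of $\overline\OO_{\lambda,\mu}$. This proves the first claim.

The object $\IC_\lambda\star E$ is a direct image from the twisted product $\overline\Gr{}^\lambda_M\,\widetilde\times\,X_M$, which is locally closed in $\Gr_N$. By base change, the fiber of $E_{\lambda,\mu}$ at $g\bO^N$ is the cohomology of a bounded holonomic complex on the variety of finite type
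\[
Y_g=\{y\in\overline\Gr{}^\lambda_M\,\widetilde\times\,X_M\ :\ g^{-1}y\in\overline\Gr{}_N^{-w_0\mu}\}.
\]
The fibers of this complex are tensor products of fibers of $\IC_\lambda$, $e^\chi$ and $\IC_\mu$. Its cohomology is finite-dimensional.

Take $g=t^\lambda\eta t^\mu$ and $y\in Y_g$. Then $y\in S^\sigma$ for some $\sigma\le\lambda$, and $g^{-1}y\in S^{\sigma-\lambda-\mu}$. The lowest weight of $V^{-w_0\mu}$ is $-\mu$. This forces $\sigma=\lambda$ and $g^{-1}y=t^{-\mu}\bO^N$. So $Y_g$ is the single point $t^\lambda\bO^N$. There both IC complexes are evaluated on their open orbits, and the fiber is one-dimensional.
\end{proof}

\begin{prop}\label{generation}
Let $\cC'\subset\cC$ be generated by the objects $E_{\lambda,\mu}$ under shifts and cones. Then $\cC'=\cC^\locc$.
\end{prop}

\begin{proof}
Lemma \ref{corep} gives $\cC'\subset\cC^\locc$. Let $\cF\ne0$ be an object of $\cC$ supported on some $Z_n$. It has nonzero restriction to finitely many orbits, all of them relevant. Among these choose $j\colon\OO\hookrightarrow\Gr_N$, maximal for the closure order. Then $\cF$ is supported on a closed invariant set in which $\OO$ is open. We get a triangle
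\begin{equation}\label{peel}
\cF'\longrightarrow\cF\longrightarrow j_*j^!\cF ,
\end{equation}
where $\cF'$ restricts to zero on $\OO$ and has the same restriction as $\cF$ to every other orbit.

We first show that $\nabla_\OO\in\cC'$, by induction on the number of relevant orbits in $\overline\OO$. Write $\OO=\OO_{\lambda,\mu}$ with $\lambda,\mu$ dominant, and take $\cF=E_{\lambda,\mu}$. By Lemma \ref{triangular}, the third term of \eqref{peel} is a shift of $\nabla_\OO$. Iterating \eqref{peel} shows that $\cF'$ is a finite extension of shifts of objects $\nabla_{\OO'}$, with $\OO'$ in the boundary of $\OO$. So $\cF'\in\cC'$, and hence $\nabla_\OO\in\cC'$.

Now let $\cF\in\cC^\locc$ be nonzero. In $\cD$ it is the colimit of the direct images of its restrictions to the $Z_n$. Being compact, it is supported on some $Z_n$. Restriction to an open subset preserves compactness, as it has a continuous right adjoint. So in \eqref{peel} the object $j^!\cF$ corresponds under \eqref{oneorbit} to a coherent $K$-equivariant complex on $\OO\cap\Gr_\sL$. Such a complex has finite-dimensional fibers. Thus $j_*j^!\cF$ is a finite extension of shifts of $\nabla_\OO$, and it lies in $\cC'$. Then $\cF'$ is again locally compact, and we conclude by induction on the number of orbits with nonzero restriction.
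\end{proof}

\subsection{Fourier transform}
For $\lambda\in\ZZ^n$ define a character of $U_n(\bF)$ by
\[
\psi_\lambda(u)=\Res\sum_{i=1}^{n-1}t^{\lambda_i-\lambda_{i+1}}u_{i,i+1}.
\]
It vanishes on $U_n(\bO)$ if and only if $\lambda$ is dominant, and in that case it defines a function on $S^0$. For $n=N$, the restriction of $\psi_0$ to $U(\bF)$ is $\chi$.

\begin{prop}\label{fourier}
Let $\cG\in D^K(\Gr_N)$ be a bounded holonomic complex with support of finite type. Then
\[
H_K(X_M,\cG\otimes e^\chi)\ \preceq\ \bigoplus_{\lambda\in\sP_M}H(S^0,\cG\otimes e^{\psi_\lambda})[-2|\lambda|].
\]
\end{prop}

\begin{proof}
For $0\le m\le M$ and dominant $\lambda\in\ZZ^N$ with $\lambda_1=\dots=\lambda_{m+1}$, put
\[
I_m(\lambda)=H_{\GL_m(\bO)}(X_m,\cG\otimes e^{\psi_\lambda}).
\]
We will show that for $m\ge1$
\begin{equation}\label{step}
I_m(\lambda)\preceq\bigoplus_{k\ge0}I_{m-1}(\lambda+(k^m))[-2mk],
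\end{equation}
where $(k^m)=(k,\dots,k,0,\dots,0)$ with $k$ repeated $m$ times. The proposition follows by iterating \eqref{step}, starting from $I_M(0)$.

The $(m+1)$-st column of a matrix gives a $\GL_m(\bO)$-equivariant map $\pi\colon X_{m-1}\to\bF^m/\bO^m$, whose fiber over $0$ is $X_m$. Let $\psi'$ be the function on $X_{m-1}$ obtained from $\psi_\lambda$ by omitting the term $i=m$. It is $\GL_m(\bO)$-invariant. Put $\cF=\pi_*(\cG\otimes e^{\psi'})$. Then $I_m(\lambda)=H_{\GL_m(\bO)}(\{0\},\cF)$.

For all large $n$, the complex $\cF$ is supported on the vector space $Y=t^{-n}\bO^m/\bO^m$, of dimension $mn$. Let $\widehat\cF$ be its Fourier transform on $Y^*=\bO^m/t^n\bO^m$, normalized so that its fiber at $\zeta$ is $H(Y,\cF\otimes e^\zeta)$. The direct image of $e^{\langle\,,\,\rangle}$ along $Y\times Y^*\to Y$ is the delta D-module at $0$, shifted by $[2mn]$. This gives the inversion formula
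\[
I_m(\lambda)=H_{\GL_m(\bO)}(Y^*,\widehat\cF)[-2mn].
\]
Filter the right-hand side by the $\GL_m(\bO)$-orbits in $Y^*$. An orbit of codimension $r$ through $\zeta$ contributes the subquotient
\[
H_{\Stab(\zeta)}(\{\zeta\},\widehat\cF)[-2r].
\]

The nonzero orbits are those of $\zeta_k(v)=\Res(t^kv_m)$ for $0\le k<n$, and the $k$-th one has codimension $mk$. The group $\Stab(\zeta_k)$ contains $\GL_{m-1}(\bO)$ and has the same reductive quotient. So the two groups give the same equivariant cohomology. Moreover, $\psi'+\zeta_k\circ\pi=\psi_{\lambda+(k^m)}$ on $X_{m-1}$. Hence the $k$-th orbit contributes $I_{m-1}(\lambda+(k^m))[-2mk]$.

The zero orbit contributes $H_{\GL_m(\bO)}(\bF^m/\bO^m,\cF)[-2mn]$. This is a shift of a bounded below complex which does not depend on $n$. In any given degree it vanishes for large $n$. This proves \eqref{step}.
\end{proof}

\subsection{Whittaker coefficients}
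Let $\lambda,\kappa\in\ZZ^n$ with $\kappa$ dominant. Then $ut^{\kappa-\lambda}\bO^n\mapsto\psi_\lambda(u)$ is a well-defined function on $S^{\kappa-\lambda}$, which we again call $\psi_\lambda$. For a complex $\cG$ on $\Gr_n$, put
\[
J_{\lambda,\kappa}(\cG)=H(S^{\kappa-\lambda},\cG\otimes e^{\psi_\lambda}).
\]

\begin{lem}\label{product}
Let $m\le n$, $\cS\in\Sph_m$ and $\cT\in\Sph_n$. Then $J_{\lambda,\kappa}(\cS\star\cT)$ has a finite filtration with subquotients $J_{\lambda,\sigma}(\cS)\otimes J_{\sigma,\kappa}(\cT)$. Here $\sigma\in\ZZ^n$ runs over the dominant weights with $\sigma-\lambda\in\ZZ^m$, and $\cS$ is viewed as a complex on $\Gr_m\subset\Gr_n$.
\end{lem}

\begin{proof}
Stratify the convolution space $\Gr_m\,\widetilde\times\,\Gr_n$ by the condition that the first component $h$ lies in $S^{\sigma-\lambda}\cap\Gr_m$. Choose a section $s$ of the orbit map $U_m(\bF)\to S^{\sigma-\lambda}\cap\Gr_m$. The stratum becomes a direct product, and the convolution map becomes $(h,y)\mapsto s(h)t^{\sigma-\lambda}y$.

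This point lies in $S^{\kappa-\lambda}$ if and only if $y\in S^{\kappa-\sigma}$. In that case $\psi_\lambda$ takes the value $\psi_\lambda(s(h))+\psi_\sigma(y)$ on it. By the K\"unneth formula, the stratum contributes the tensor product of $H(S^{\sigma-\lambda}\cap\Gr_m,\cS\otimes e^{\psi_\lambda\circ s})$ and $J_{\sigma,\kappa}(\cT)$.

If $\sigma$ is dominant, the first factor is $J_{\lambda,\sigma}(\cS)$. Otherwise the second factor vanishes, because $\cT$ is $U_n(\bO)$-equivariant and $\psi_\sigma$ is nontrivial on $U_n(\bO)$.
\end{proof}

The next lemma is the Casselman--Shalika formula of \cite{FGV,NP}. For $\GL_n$ it has a short proof, which we include. Put $2\rho_n=(n-1,n-3,\dots,1-n)$.

\begin{lem}\label{cs}
For $V\in\Rep(\GL_n)$ and dominant $\lambda,\kappa$, the complex $J_{\lambda,\kappa}(\IC_V)$ is concentrated in degree $\langle2\rho_n,\lambda-\kappa\rangle$, where it has dimension $[V\otimes V^\lambda:V^\kappa]$.
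\end{lem}

\begin{proof}
Suppose first that $V$ is minuscule, that is, an exterior power twisted by a power of the determinant. Then $\IC_V=\omega[-d]$ on a Grassmannian of some dimension $d$. This Grassmannian meets $S^\nu$ only if $\nu$ is a weight of $V$. The intersection is then the Schubert cell $U_n(\bO)t^\nu\bO^n$, of dimension $\langle\rho_n,\nu\rangle+d/2$, and $\psi_\lambda$ vanishes on it. So the claim is the Pieri rule.

By Lemma \ref{product} with $m=n$, the claim extends to tensor products of minuscule representations. Every irreducible representation is a summand of such a product, which gives the statement about degrees. These products span the Grothendieck group, which gives the dimension.
\end{proof}

\begin{prop}\label{bound}
Let $V$ be an irreducible representation of $\GL_M$ of degree $d$, and let $W$ be an irreducible representation of $\GL_N$. Then, for all $i$,
\[
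\dim\Hom^i_\cC\bigl(\IC_V[-(N-M)d]\star E\star\IC_W,\ E\bigr)\le[\fB^i:V\otimes W].
\]
\end{prop}

\begin{proof}
The complex $\cG=\IC_V\star\IC_W$ is Verdier self-dual. By Lemma \ref{corep} and Proposition \ref{fourier},
\[
\Hom(\IC_V\star E\star\IC_W,E)=\Hom(\cG,E)=H_K(X_M,\cG\otimes e^\chi)\preceq\bigoplus_{\lambda\in\sP_M}J_{\lambda,\lambda}(\cG)[-2|\lambda|].
\]
A dominant $\sigma\in\ZZ^N$ with $\sigma-\lambda\in\ZZ^M$ ends in $N-M\ge1$ zeros, so it lies in $\sP_M$. Thus Lemma \ref{product} gives
\[
J_{\lambda,\lambda}(\cG)\preceq\bigoplus_{\sigma\in\sP_M}J_{\lambda,\sigma}(\IC_V)\otimes J_{\sigma,\lambda}(\IC_W).
\]
Apply Lemma \ref{cs} for $\GL_M$ and for $\GL_N$. The summand indexed by $\sigma$ has dimension $[V\otimes V_1^\lambda:V_1^\sigma]\,[W\otimes V_2^\sigma:V_2^\lambda]$. If it is nonzero, then $|\sigma|-|\lambda|=d$, and it lies in degree
\[
\langle2\rho_N-2\rho_M,\sigma-\lambda\rangle=(N-M)d .
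\]
The shift in the statement cancels this degree. Now compare with \eqref{cauchy}.
\end{proof}

\subsection{Two morphisms}\label{two}
Assume $M\ge1$. The orbit $\PP=\Gr_N^{(1,0,\dots,0)}$ is the projective space of linear forms $[\phi_1:\dots:\phi_N]$ on $\bO^N/t\bO^N$. The orbit $\PP'=\Gr_M^{(1,0,\dots,0)}$ is its subspace $\phi_{M+1}=\dots=\phi_N=0$. The equivariant first Chern classes of $\mathcal O(1)$ define morphisms
\[
\xi\colon\omega_\PP\to\omega_\PP[2]\ \text{ in }\Sph_N,\qquad\xi'\colon\omega_{\PP'}\to\omega_{\PP'}[2]\ \text{ in }\Sph_M .
\]

\begin{lem}\label{ab}
There are morphisms $a\colon\omega_{\PP'}\star E\to E\star\omega_\PP$ and $b\colon E\star\omega_\PP\to\omega_{\PP'}\star E[2]$ in $\cC$ such that $ab=\id_E\star\xi$ and $ba=\xi'\star\id_E$.
\end{lem}

\begin{proof}
The coordinate $\phi_{M+1}$ is a $K$-invariant section of $\mathcal O(1)$. Let $\Pi\supset\PP'$ be the hyperplane on which it vanishes. In $D^K(\Gr_N)$ we have the natural map $\omega_\Pi\to\omega_\PP$ and the Gysin map $\omega_\PP\to\omega_\Pi[2]$. Their two compositions are $\xi$ and $\xi|_\Pi$.

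By Lemma \ref{corep}, the objects $E\star\omega_\PP$ and $\omega_{\PP'}\star E$ corepresent the functors $\Hom(\omega_\PP,-)$ and $\Hom(\omega_{\PP'},-)$ on $\cC$. The map $\omega_{\PP'}\to\omega_\Pi$ intertwines $\xi'$ with $\xi|_\Pi$. By the Yoneda lemma, it suffices to show that this map induces an isomorphism
\begin{equation}\label{hyper}
\Hom(\omega_\Pi,\cF)\simeq\Hom(\omega_{\PP'},\cF)\qquad\text{for }\cF\in\cC .
\end{equation}

Let $\Pi^\circ\subset\Pi$ be the open subset where $(\phi_1,\dots,\phi_M)\ne0$. A point of $\Pi\smallsetminus\Pi^\circ$ has its first nonzero coordinate in some position $k\ge M+2$. So it lies in $\OO_{0,\mu}$, where $\mu$ is the $k$-th unit vector, and this orbit is irrelevant by Lemma \ref{orbits} a). Hence $\cF|_\Pi$ is a direct image from $\Pi^\circ$.

The projection $\Pi^\circ\to\PP'$ is a vector bundle whose fibers are $U(\bO)$-orbits. As $\cF$ is $U(\bO)$-equivariant, $\cF|_{\Pi^\circ}$ is the pullback of $\cF|_{\PP'}$. Pullback along a vector bundle is fully faithful, and \eqref{hyper} follows.
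\end{proof}

\section{Proof of the main theorem}

\subsection{The action of the Satake categories}\label{action}
Compose the equivalence of Theorem \ref{satake} for $\GL_M$ with the shift by $[-(N-M)d]$ on the component of degree $d$. Degrees add under convolution, so this is again a monoidal equivalence; it is a shearing in the sense of \cite[Appendix A]{AG}. For $\GL_N$ we keep the equivalence as it is. The tensor product of $R_N$-modules is symmetric, so the right action of $\Sph_N$ may be viewed as a left action.

We obtain an action of $D^{\Gv}_\perf(R)$ on $\cC$. It preserves $\cC^\locc$, by Lemma \ref{corep} and Proposition \ref{generation}. For irreducible $V$ of degree $d$, the free module $V\otimes W\otimes R$ sends $E$ to
\[
(V\otimes W)\cdot E:=\IC_V[-(N-M)d]\star E\star\IC_W .
\]
In particular, if $M\ge1$,
\begin{equation}\label{std}
V_1\cdot E=\omega_{\PP'}\star E[1-N],\qquad V_2\cdot E=E\star\omega_\PP[1-N].
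\end{equation}

Passing to ind-completions, we get a functor $Q\mapsto Q\cdot E$ from the rigid monoidal category $D^{\Gv}(R)$ to $\Ind(\cC^\locc)$. It preserves compact objects, so its right adjoint is continuous. That adjoint is $D^{\Gv}(R)$-linear by rigidity, and conservative by Proposition \ref{generation}. Let $\cA\in D^{\Gv}(R)$ be its value on $E$, that is, the inner endomorphism algebra of $E$. The Barr--Beck--Lurie theorem \cite[Chapter 1]{GR} identifies $\Ind(\cC^\locc)$ with the category of $\Gv$-equivariant right $\cA$-modules. On compact objects this gives a $\Rep(\Gv)$-linear equivalence
\begin{equation}\label{morita}
\cC^\locc\simeq D^{\Gv}_\perf(\cA),\qquad(V\otimes W)\cdot E\mapsto V\otimes W\otimes\cA .
\end{equation}

\subsection{Identification of the algebra}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{morita}, it suffices to check the assumptions of Proposition \ref{criterion} for $\cA$. The algebra $A=H^\bullet(\cA)$ is nonzero since $E\ne0$. We have
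\[
[A^i:V\otimes W]=\dim\Hom^i((V\otimes W)\cdot E,E),
\]
so (i) is Proposition \ref{bound}. For $M=0$ the other two assumptions are empty, so let $M\ge1$.

Under \eqref{morita}, morphisms between free modules are invariant matrices over $A$, and composition is matrix multiplication. By \eqref{std}, Lemma \ref{ab} gives invariant matrices $a$ and $b$ of the required sizes and degrees. The products $ab$ and $ba$ are induced by $\xi$ and $\xi'$. By Theorem \ref{satake}, these two morphisms are given by matrices
\[
z\in\End(V_2)\otimes R_N,\qquad z'\in\End(V_1)\otimes R_M .
\]
So $ab$ and $ba$ are the images of $z$ and $z'$. This proves (ii).

The graded endomorphism ring of the unit of $\Sph_M$ is $R_M^{\GL_M}\simeq H^\bullet_K(\mathrm{pt})$. The graded endomorphism ring of $\omega_{\PP'}$ is $H_K^\bullet(\PP')$, which is free over $H_K^\bullet(\mathrm{pt})$ with basis $1,\xi',\dots,\xi'^{M-1}$. Hence $\xi'$ satisfies exactly one monic equation of degree $M$ over $H_K^\bullet(\mathrm{pt})$. Its coefficients are, up to sign, the Chern classes $c_1,\dots,c_M$ of the standard representation. By the Cayley--Hamilton theorem, this equation is the characteristic polynomial of $z'$.

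The classes $c_i$ are algebraically independent in $H_K^\bullet(\mathrm{pt})$. By Lemma \ref{corep}, the map $H_K^\bullet(\mathrm{pt})\to\Hom^\bullet(E,E)=A^{\Gv}$ is an isomorphism. This proves (iii).

Therefore $\cA\simeq\fB$, and \eqref{morita} becomes $\cC^\locc\simeq D_\perf^{\Gv}(\fB)$. The form of the theorem in terms of the supergroup follows from \S\ref{super}.
\end{proof}

\end{document}
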